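\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bounded supports and dimension]
{A short proof of the dimension inequality for operators with bounded supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_p(X)$ be the space of all continuous, or of all bounded continuous, real functions on a Tychonoff space $X$, with the pointwise topology. Valov proved that $\dim Y\leq m\cdot\dim X$ whenever there is a continuous linear surjection $T:D_p(X)\to D_p(Y)$ all of whose supports have at most $m$ points. We give a short proof of this theorem that uses only four classical facts about the dimension of separable metrizable spaces. The idea is to choose a countable ring $A\subset D(X)$ such that $T(A)$ is a ring too, and to map both $X$ and $Y$ into $\R^A$. The same argument shows that $\dim X=0$ implies $\dim Y=0$, with no bound on the supports.
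\end{abstract}

\maketitle

\section{Introduction}

All spaces $X,Y$ below are nonempty and Tychonoff. The symbol $D(X)$ means one of two algebras: $C(X)$, the continuous real functions on $X$, or $C^*(X)$, the bounded ones. With the pointwise topology it is written $D_p(X)$. The choices for $X$ and for $Y$ are independent. We write $\dim X\leq d$ when each finite functionally open cover of $X$ is refined by a finite functionally open cover of order $\leq d$, that is, one in which no point lies in more than $d+1$ members.

Let $T:D_p(X)\to D_p(Y)$ be continuous and linear, and let $y\in Y$. The functional $f\mapsto Tf(y)$ is continuous, so it vanishes on the common kernel of finitely many point evaluations and is a linear combination of them. Thus
\begin{equation}\label{rep}
Tf(y)=\sum_{x\in\supp(y)}a_y(x)f(x),\qquad f\in D(X),
\end{equation}
for a unique finite set $\supp(y)\subset X$ and unique numbers $a_y(x)\neq0$. This set is the \emph{support} of $y$. Equivalently, as in \cite{v}, it consists of the points $x$ such that for each neighborhood $U$ of $x$ some $f\in D(X)$ vanishes off $U$ and has $Tf(y)\neq 0$.

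Dimension is invariant under linear homeomorphisms of $C_p$-spaces (Pestov \cite{p}) and even under uniform ones (Gul'ko \cite{gu}), but continuous linear surjections can raise it \cite{llp,lmp}. Bounding the supports limits the increase. For $\sigma$-compact spaces and operators $C_p(X)\to C_p(Y)$ with dense image and supports of size at most $m$, Zakrzewski \cite{kz} obtained $\dim Y\leq m\cdot\dim X+m+m!-1$. For surjections, Valov \cite[Theorem 1.1]{v} proved the following; see Leiderman--Valov \cite{lv} for the metrizable case.

\begin{thm}\label{main}
Let $T:D_p(X)\to D_p(Y)$ be a continuous linear surjection, where $X$ and $Y$ are Tychonoff spaces. If $|\supp(y)|\leq m$ for all $y\in Y$, then $\dim Y\leq m\cdot\dim X$.
\end{thm}

Our purpose is to give a simpler proof. It also yields the next result \cite[Theorem 1.3]{v}, whose earlier versions are due to Leiderman--Levin--Pestov \cite{llp} for metrizable compacta, Kawamura--Leiderman \cite{kl} for compacta, and Eysen--Valov \cite{ev} for Tychonoff spaces and operators $C_p(X)\to C_p(Y)$ or $C^*_p(X)\to C^*_p(Y)$.

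\begin{thm}\label{zero}
Let $T:D_p(X)\to D_p(Y)$ be a continuous linear surjection, where $X$ and $Y$ are Tychonoff spaces. If $\dim X=0$, then $\dim Y=0$.
\end{thm}

We keep two ideas from earlier work. One is to pass to separable metrizable spaces by means of countable families of functions \cite{p,gu}. The other is to cut the resulting image of $Y$ into countably many closed pieces that admit closed finite-to-one maps given by the supports \cite{gkm,ev,v,lv}. The linear algebra that bounds the fibers of such maps is folklore, see \cite[Lemma 4.2]{kk}.

What differs is the way these ideas are carried out. In \cite{v} one constructs inverse sequences of compactifications of images of $X$ and $Y$, induces an operator between the linear hulls of two $QS$-algebras, and develops a theory of supports for points of the remainder. We do none of this. We take one countable ring $A\subset D(X)$ for which $T(A)$ is also a ring, and map $X$ and $Y$ into the same vector space $\R^A$. Multiplication in $A$ then recovers the support points by an explicit formula. Multiplication in $T(A)$ makes the \emph{closure} of the image of $Y$ linearly independent, and this gives closed finite-to-one maps at once. Bounded and unbounded functions are treated alike.

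Section 2 estimates the dimension of linearly independent subsets of $\R^A$. In Section 3 we choose the ring $A$, and in Section 4 we deduce the two theorems.

\section{Rings of functions and linear combinations of evaluations}

We use the following facts about separable metrizable spaces $M$ and $N$. They are Theorems 1.1.2, 1.5.3, 1.5.16 and 1.12.4 of \cite{en}, combined with the equality $\operatorname{ind}=\dim$ \cite[Theorem 1.7.7]{en}.
\begin{itemize}
\item[(D1)] If $M\subset N$, then $\dim M\leq\dim N$.
\item[(D2)] If $M$ is a countable union of closed sets of dimension $\leq n$, then $\dim M\leq n$.
\item[(D3)] If $M\neq\varnothing$, then $\dim M^k\leq k\cdot\dim M$.
\item[(D4)] If there is a closed continuous map $M\to N$ with finite fibers, then $\dim M\leq\dim N$.
\end{itemize}

Fix an integer $d\geq0$. Given a finite set $B\subset C(X)$ and an integer $n\geq1$, a \emph{$(B,n)$-partition} is a finite family of continuous functions $u_j:X\to[0,1]$ with sum $1$ such that
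\begin{itemize}
\item at each point of $X$ at most $d+1$ of the $u_j$ are nonzero;
\item for every $f\in B$ and every $j$, the oscillation of $\arctan f$ on the set $\{u_j>0\}$ is at most $1/n$.
\end{itemize}
We call a countable subring $A\subset C(X)$ \emph{$d$-fine} if it contains a $(B,n)$-partition for every finite $B\subset A$ and every $n$.

In the rest of this section $A$ is a $d$-fine ring. The product $\R^A$ is a separable metrizable vector space, and we regard its points as functions on $A$. Define
$$\varphi:X\to\R^A,\qquad \varphi(x)(f)=f(x),$$
and let $P$ be the closure of $\varphi(X)$ in $\R^A$. By continuity,
\begin{equation}\label{hom}
p(f+h)=p(f)+p(h),\qquad p(fh)=p(f)p(h)
\end{equation}
for all $p\in P$ and $f,h\in A$.

Part (a) of the next lemma is the familiar argument behind factorization theorems such as Marde\v{s}i\'c's \cite{ma}.

\begin{lem}\label{fine}
{\rm(a)} $\dim P\leq d$.

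{\rm(b)} For any distinct $p_1,\dots,p_k\in P$ there are $h_1,\dots,h_k\in A$ with $p_l(h_i)=\delta_{il}$ for all $i,l$.
\end{lem}

\begin{proof}
Write $A=\{f_1,f_2,\dots\}$ and let $K\supset P$ be the closure of $\varphi(X)$ in the compact space $[-\infty,\infty]^A$, with the metric
$$\sum_{i\geq1}2^{-i}\,|\arctan p(f_i)-\arctan p'(f_i)|.$$
Take an $(\{f_1,\dots,f_n\},n)$-partition $\{u_j\}\subset A$ and put $V_j=\{p\in K:p(u_j)>0\}$. For $p\in K$ the numbers $p(u_j)$ lie in $[0,1]$, have sum $1$, and at most $d+1$ of them are nonzero, because these are closed conditions that hold on $\varphi(X)$. So $\{V_j\}$ is a finite open cover of $K$ of order $\leq d$. The set $\varphi(\{u_j>0\})$ is dense in $V_j$, so $V_j$ has diameter at most $1/n+\pi2^{-n}$.

Since $n$ is arbitrary, Lebesgue's covering lemma gives $\dim K\leq d$, and (a) follows from (D1). For (b), take $n$ so large that no $V_j$ contains two of the given points, and let $h_i$ be the sum of those $u_j$ for which $p_i\in V_j$.
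\end{proof}

\begin{pro}\label{core}
Let $Q$ be a closed, linearly independent subset of $\R^A$. For $k\geq1$ let $Q_k$ be the set of those points of $Q$ that are linear combinations, with nonzero coefficients, of $k$ distinct points of $P$. Then $Q_k$ is a countable union of closed subsets of $\R^A$ of dimension $\leq kd$.
\end{pro}

\begin{proof}
Put $\sigma(p,\lambda)=\sum_{i=1}^k\lambda_ip_i$ for $(p,\lambda)\in P^k\times\R^k$. Given $h_1,\dots,h_k\in A$ and an integer $r\geq1$, let $W$ be the set of all $(p,\lambda)\in P^k\times\R^k$ such that
$$\sigma(p,\lambda)\in Q,\qquad p_l(h_i)=\delta_{il},\qquad 1/r\leq|\lambda_i|\leq r\qquad(1\leq i,l\leq k).$$
There are countably many such sets $W$, and each is closed in $(\R^A)^k\times\R^k$. By Lemma \ref{fine}(b), $Q_k$ is the union of the sets $\sigma(W)$. It therefore suffices to prove two claims.

\begin{claim}
The map $\sigma|W$ is a homeomorphism onto a closed subset of $\R^A$.
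\end{claim}

Let $(p,\lambda)\in W$ and $q=\sigma(p,\lambda)$. By \eqref{hom}, for every $f\in A$ we have $q(fh_i)=\sum_l\lambda_lp_l(f)p_l(h_i)=\lambda_ip_i(f)$. Hence
$$\lambda_i=q(h_i),\qquad p_i(f)=\frac{q(fh_i)}{q(h_i)},\qquad |q(h_i)|\geq 1/r.$$
These formulas show that the continuous map $\sigma|W$ is injective. They also show that if $w_n\in W$ and $\sigma(w_n)$ converges in $\R^A$, then $w_n$ converges in $(\R^A)^k\times\R^k$. Its limit lies in the closed set $W$, which proves the claim.

\begin{claim}
$\dim W\leq kd$.
\end{claim}

The projection $W\to P^k$ is a closed map, because $W$ is closed in $P^k\times[-r,r]^k$ and the second factor is compact. Its fiber over $p$ is mapped injectively by $\sigma$ into $Q\cap\operatorname{span}\{p_1,\dots,p_k\}$. This set has at most $k$ points, as $Q$ is linearly independent. Now (D4), (D3) and Lemma \ref{fine}(a) give $\dim W\leq\dim P^k\leq kd$.
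\end{proof}

\section{The choice of the ring}

In this section $T:D_p(X)\to D_p(Y)$ is a continuous linear surjection and $\dim X=d<\infty$.

\begin{lem}\label{ring}
For every finite set $G\subset D(Y)$ there is a $d$-fine ring $A\subset D(X)$ such that $T(A)$ is closed under multiplication and contains $G\cup\{1\}$.
\end{lem}

\begin{proof}
First, $D(X)$ contains a $(B,n)$-partition for every finite $B\subset D(X)$ and every $n$. Indeed, the finitely many functions $\arctan f$, $f\in B$, are bounded, so $X$ has a finite functionally open cover on whose members they all have oscillation at most $1/n$. Refine it by a finite cover of order $\leq d$ consisting of sets $\{w_j>0\}$, with $w_j:X\to[0,1]$ continuous, and put $u_j=w_j/\sum_iw_i$.

Choose a finite set $A_0\subset D(X)$ with $T(A_0)=G\cup\{1\}$. Given a countable set $A_s\subset D(X)$, let $A_{s+1}$ be the subring of $D(X)$ generated by $A_s$ together with
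\begin{itemize}
\item one $T$-preimage of the product $Tf\cdot Tf'$ for each pair $f,f'\in A_s$;
\item one $(B,n)$-partition for each finite $B\subset A_s$ and each $n$.
\end{itemize}
Then $A_{s+1}$ is countable. Every finite subset of $A=\bigcup_sA_s$ lies in some $A_s$, so $A$ is as required.
\end{proof}

For such a ring $A$ define a continuous map
$$\psi:Y\to\R^A,\qquad\psi(y)(f)=Tf(y).$$
The next lemma is a form of Dedekind's theorem on the independence of characters.

\begin{lem}\label{indep}
The closure $Q$ of $\psi(Y)$ in $\R^A$ is linearly independent.
\end{lem}

\begin{proof}
Every monomial in the functions $Tf$, $f\in A$, including the constant $1$, belongs to $T(A)$. So every monomial in the coordinates of $\R^A$ agrees on $\psi(Y)$ with a single coordinate, and by continuity it does so on $Q$. Consequently, every real polynomial in the coordinates agrees on $Q$ with a linear functional on $\R^A$. Given distinct $q_1,\dots,q_s\in Q$, there are polynomials $R_i$ in the coordinates with $R_i(q_l)=\delta_{il}$. Hence there are linear functionals with the same property, and $q_1,\dots,q_s$ are linearly independent.
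\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $d=\dim X$ is finite. Let $\{U_1,\dots,U_t\}$ be a functionally open cover of $Y$, say $U_i=\{g_i>0\}$ with $g_i:Y\to[0,1]$ continuous. Apply Lemma \ref{ring} to $G=\{g_1,\dots,g_t\}$, and let $\varphi$, $P$, $\psi$ and $Q$ be defined from the resulting ring $A$ as above. By Lemma \ref{indep}, Proposition \ref{core} applies to $Q$.

Formula \eqref{rep} says that
$$\psi(y)=\sum_{x\in\supp(y)}a_y(x)\varphi(x),\qquad y\in Y.$$
Here $\psi(y)\neq0$, since $1\in T(A)$. After collecting equal points $\varphi(x)$ and dropping zero terms, we see that $\psi(y)\in Q_k$ for some $k$ with $1\leq k\leq|\supp(y)|$. Thus $\psi(Y)\subset Q_1\cup\dots\cup Q_m$, and Proposition \ref{core}, (D2) and (D1) give $\dim\psi(Y)\leq md$.

Choose $f_i\in A$ with $Tf_i=g_i$. The open sets $O_i=\{q\in\psi(Y):q(f_i)>0\}$ cover $\psi(Y)$, and $\psi^{-1}(O_i)=U_i$. Take a finite open cover of $\psi(Y)$ of order $\leq md$ that refines $\{O_i\}$. Its members are functionally open because $\psi(Y)$ is metrizable. Their preimages under $\psi$ form a finite functionally open cover of $Y$ of order $\leq md$ that refines $\{U_i\}$. Hence $\dim Y\leq md$.
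\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Repeat the previous proof with $d=0$. All supports are finite, so $\psi(Y)\subset\bigcup_{k\geq1}Q_k$. By Proposition \ref{core}, this union is a countable union of closed sets of dimension $\leq0$. Therefore $\dim\psi(Y)=0$, and the last paragraph of that proof gives $\dim Y=0$.
\end{proof}

\end{document}
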